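\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[The determinant line bundle on curved noncommutative tori]{The Curvature of the Determinant Line Bundle on Curved Noncommutative Tori of Even Dimension}
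\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a curvature formula of Quillen and Bismut--Freed type for conformally flat noncommutative tori of every even dimension, with coefficients in any finitely generated projective module. The $\hat A$-form of the classical formula is replaced by an explicit form built from the resolvent of the Weyl factor. It equals $1$ when the algebra has trivial center, but in general it changes the curvature from dimension six on. For curved metrics the formula requires a Diophantine condition, and we show that without this condition the zeta regularization breaks down. On the two torus we compute the curvature for every value of the deformation parameter, in terms of the Todd function of a modular operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we extend the curvature theorem of Fathi, Ghorbanpour and Khalkhali \cite{FGK} from the free module of rank one over the flat noncommutative two torus to all projective modules, all conformally flat metrics and all even dimensions. We consider the operators $kDk$, where $k$ is a fixed Weyl factor and $D$ is the flat Dirac operator twisted by a variable Hermitian connection with curvature $F$. Our main result, Theorem \ref{thm:main}, gives the curvature of the Bismut--Freed connection of this family at every point of the space of connections, whatever the index:
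\[
\Omega(a,b)=\int \hat A(k)\wedge \sum_{j\geq1}\frac1{j!}\Big(\frac{i}{2\pi}\Big)^j\sum_{\mu+\nu=j-1}F^\mu\, a\,F^\nu\, b .
\]
Here $\hat A(k)$ is the closed form \eqref{Ahat}. It equals $1$ for almost every deformation matrix, so that the curvature is then conformally invariant. An example in dimension six shows that this invariance fails in general.

For flat metrics no assumption on the deformation matrix is needed. For curved metrics we assume that it is Diophantine. Theorem \ref{thm:sharp} shows that this is exactly the condition under which the zeta functions of all these operators continue meromorphically. In dimension two we can nevertheless treat every deformation parameter, and we allow independent weights on the source and on the target of the Cauchy-Riemann operator (Theorem \ref{thm:two}). Throughout, the metric is kept fixed within a family, and metrics that are not conformally flat are not considered.

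The plan of the paper is the following. Section 2 describes the determinant line bundle with a heat cutoff and fixes the notation for noncommutative tori. Section 3 contains the trace asymptotics that take the place of the canonical trace used in \cite{FGK}. In Section 4 we construct the Quillen metric and the Bismut--Freed connection, and prove that the Diophantine condition is necessary. The curvature is computed in Section 5.

The classical models for these results are the theorems of Quillen \cite{Q} and of Bismut and Freed \cite{BF}. Chakraborty and Mathai \cite{CMa} constructed determinant line bundles and Quillen metrics for regular spectral triples, and Perrot \cite{P} related chiral anomalies to the noncommutative local index formula. We know of no curvature formula for noncommutative tori beyond that of \cite{FGK}. Noncommutative Weyl factors were studied in \cite{CT,CM,FK}. Lesch and Moscovici \cite{LM} computed the dependence of the Ray--Singer determinant on the metric for Heisenberg modules with their standard holomorphic structure. The role of the Diophantine condition for operators that mix left and right multiplications was found by Gayral, Iochum and Vassilevich \cite{GIV}, who treated Laplacians with flat leading symbol and also gave examples of irregular heat asymptotics when it fails. A heuristic argument for its necessity in a related continuation problem appears in \cite{EILS}. Finally, the one-form of Proposition \ref{prop:weight} is of the same nature as the currents of chiral fermions with matrix valued mass, computed by Salcedo \cite{S} in dimensions two and four.

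\section{Preliminaries}
In this section we recall the geometry of determinant line bundles, in a form that uses only operator theory, and the basic facts about noncommutative tori.

\subsection{The determinant line bundle}
The constructions of this subsection are those of \cite{Q,BF}; see also \cite[Chapters 9 and 10]{BGV}. Let $\Hc=\Hc^+\oplus\Hc^-$ be a Hilbert space with grading operator $\chi$, and put $\Str=\Tr(\chi\,\cdot)$. Consider a family
\[
D=\begin{pmatrix}0&T^*\\ T&0\end{pmatrix},\qquad \Delta=T^*T .
\]
We assume that $D$ is the sum of a fixed selfadjoint operator, whose resolvent is in some Schatten class, and a bounded selfadjoint operator that depends smoothly on finitely many parameters. By Duhamel's formula, $e^{-tD^2}$ is then smooth in trace norm. We write $\delta$ for the exterior derivative in the parameters.

On the open set where $\lambda>0$ is not an eigenvalue of $D^2$, let $\Pi$ be the spectral projection of $D^2$ for $[0,\lambda)$. There the determinant line bundle is
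\[
\Lc=\Lambda^{max}(\Pi\Hc^+)^*\otimes\Lambda^{max}(\Pi\Hc^-).
\]
The descriptions for $\lambda<\lambda'$ are glued by the determinant of the restriction of $T$ to the eigenspaces between $\lambda$ and $\lambda'$. Where $T$ is invertible, $\Lc$ has the canonical section $\det T$. If the family $T$ is holomorphic, then so are $\Lc$ and $\det T$ \cite{Q}.

Let $|\cdot|_\lambda$ and $\nabla^\lambda$ be the metric and the connection induced from $\Hc$ by $\Pi$. Put $E_1(x)=\int_x^\infty e^{-u}du/u$, and for $t>0$ define
\begin{align}
\log\|\cdot\|_t^2&=\log|\cdot|^2_\lambda-\sum_{\mu>\lambda}E_1(t\mu)-\sum_{\mu<\lambda}\big(E_1(t\mu)+\log\mu\big),\label{metric}\\
\nabla^t&=\nabla^\lambda+\Tr\Big(\frac{e^{-t\Delta}-\Pi}{\Delta}\,T^*\delta T\Big).\label{conn}
\end{align}
Here $\mu$ runs over the eigenvalues of $\Delta$, and the functions of $\mu$ that occur are regular at $\mu=0$. The gluing determinant has squared norm $\prod_{\lambda<\mu<\lambda'}\mu$ and logarithmic covariant derivative $\Tr((\Pi'-\Pi)T^{-1}\delta T)$. Hence \eqref{metric} and \eqref{conn} are globally defined. Differentiating \eqref{metric} shows that $\nabla^t$ preserves $\|\cdot\|_t$. We denote its curvature by $\Omega_t(D)$.

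\begin{lemma}\label{lem:abstract}
{\rm (i)} For tangent vectors $a,b$ to the parameter space,
\begin{equation}\label{Omegat}
\Omega_t(D)(a,b)=-t\int_0^1\Str\big(e^{-utD^2}\,\delta_aD\,e^{-(1-u)tD^2}\,\delta_bD\big)\,du .
\end{equation}

{\rm (ii)} If the family $T$ is holomorphic, $\nabla^t$ is the Chern connection of $\|\cdot\|_t$.

{\rm (iii)} Let $k$ be a fixed, bounded, even, positive and invertible operator that maps the domain of $D$ onto itself. Put $D_k=kDk$ and $Q_k=kD_k^{-1}(1-e^{-tD_k^2})k$. Then $Q_k-Q_1$ is trace class, and
\[
\Omega_t(D_k)-\Omega_t(D)=\delta\eta_t,\qquad \eta_t=\tfrac12\Str\big(\delta D\,(Q_k-Q_1)\big).
\]
\end{lemma}

\begin{proof}
The operator $Q_k$ is an entire function of $D_k$ multiplied on both sides by $k$, and it is smooth in operator norm. Computing $Q_kDQ_1$ in two ways gives
\[
Q_k-Q_1=Q_ke^{-tD^2}-ke^{-tD_k^2}k^{-1}Q_1 .
\]
So this difference is smooth in trace norm.

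It suffices to prove the three assertions where $T$ is invertible. Indeed, given a parameter value, add finite dimensional spaces to $\Hc^\pm$ so that $T\oplus0$ has index zero, and replace $k$ by $k\oplus1$. This tensors $\Lc$ with a constant line and changes neither the connection nor the forms in question. Choose a finite rank operator $K$ such that $T\oplus0+\epsilon K$ is invertible at the given point for $\epsilon\ne0$. Regard $\epsilon$ as an extra complex parameter, and let $\epsilon\to0$ in the resulting identities.

Where $T$ is invertible, $\nabla^t\det T=\omega\det T$ with $\omega=\Tr(e^{-t\Delta}T^{-1}\delta T)$. For a holomorphic family $\omega$ has type $(1,0)$, which proves (ii). The real part of $\omega$ is exact, and
\[
i\,\Im\omega=\tfrac12\Str\big(f(D)\,\delta D\big),\qquad f(x)=e^{-tx^2}/x .
\]
Since $kf(D_k)k=D^{-1}-Q_k$, this proves (iii).

For (i), let $\pi_x$ be the eigenprojections of $D$, so that $\chi\pi_x=\pi_{-x}\chi$. Write $f[x,y]$ for the divided difference of $f$. We have $\delta f(D)=\sum f[x,y]\,\pi_x\,\delta D\,\pi_y$, and therefore
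\[
\Omega_t(D)(a,b)=\frac12\sum_{x,y}\big(f[x,y]+f[-x,y]\big)\Str(\pi_x\,\delta_aD\,\pi_y\,\delta_bD).
\]
The sum converges absolutely because $|f[x,y]|\le C(e^{-tx^2/2}+e^{-ty^2/2})$ on the spectrum. Finally, $\frac12(f[x,y]+f[-x,y])=(e^{-tx^2}-e^{-ty^2})/(x^2-y^2)$, which gives \eqref{Omegat}.
\end{proof}

\subsection{Noncommutative tori}
Let $n=2m$, let $\Lambda$ be a lattice in the Euclidean space $\R^n$, and let $\Theta$ be a real skew symmetric matrix. The choice of $\Lambda$ encodes an arbitrary flat metric. Put
\[
\Lambda^*=\{x:\ x\cdot\Lambda\subset2\pi\Z\},\qquad V={\rm vol}(\R^n/\Lambda^*),\qquad \|x\|={\rm dist}(x,\Lambda^*).
\]
The smooth noncommutative torus $\A=\A_\Theta$ consists of the series $b=\sum_{q\in\Lambda}b_qU^q$ with rapidly decreasing coefficients. The unitaries $U^q$ satisfy $U^\ell U^q=e^{i\ell\cdot\Theta q/2}U^{\ell+q}$. This Fr\'echet algebra is stable under holomorphic functional calculus. It carries the trace $\varphi_0(b)=b_0$ and the derivations $\partial_jU^q=iq_jU^q$. Its center is spanned by the $U^q$ with $\Theta q\in\Lambda^*$. The map $\EE$ that discards all other Fourier coefficients is a center valued trace.

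\begin{definition}
We call $\Theta$ Diophantine if there are $c,M>0$ such that $\|\Theta q\|\geq c(1+|q|)^{-M}$ for all $q\in\Lambda$ with $\Theta q\notin\Lambda^*$.
\end{definition}

Every rational $\Theta$ is Diophantine. Almost every $\Theta$ is Diophantine and gives an algebra with trivial center. For the two torus with parameter $\theta$, the condition says that $\theta$ is not a Liouville number.

Every Hermitian finitely generated projective right module is isometric to some $\E=p\A^N$, where $p$ is a selfadjoint projection. Then $\End\E=pM_N(\A)p$. The Hermitian connections on $\E$ \cite{C} are the operators $\nabla=\sum dx^j\nabla_j$, where $\nabla_j=p\partial_j+A_j$ and $A_j=-A_j^*\in\End\E$. Their curvature is $F=\nabla^2$. A tangent vector to the space of connections is a skew adjoint one-form $a=\sum a_jdx^j$ with coefficients in $\End\E$. Statements about smoothness or curvature on this space refer to its finite dimensional affine subspaces.

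Endomorphisms act on $\E$ from the left, while Weyl factors act from the right. Both belong to the algebra
\[
\B=\End\E\,\hat\otimes\,\A^{op},
\]
which is a corner of a matrix algebra over a smooth noncommutative $2n$-torus. We let $\EE$ act on the second factor, and define a positive trace on $\B$ by
\[
\varphi(a\otimes b)=\varphi_0\big(\tr(a)\,\EE b\big),\qquad \tr a=\sum a_{ii}.
\]
For forms with coefficients in $\B$ we write $d=[\nabla,\cdot\,]$. We set $\int b\,dx^1\cdots dx^n=V\varphi(b)$, and let $\int$ vanish in lower degrees. This is a graded trace. It vanishes on exact forms, because $\varphi_0\circ\partial_j=0$ and $\partial_ja-p(\partial_ja)p$ is off-diagonal with respect to $p$ for $a\in\End\E$.

Let $\gamma^1,\dots,\gamma^n$ be selfadjoint matrices on $S=\C^{2^m}$ with $\gamma^j\gamma^l+\gamma^l\gamma^j=2\delta^{jl}$, and let $\chi=(-i)^m\gamma^1\cdots\gamma^n$. The supertrace $\str$ on $\End S$ vanishes on products of fewer than $n$ of the $\gamma^j$, and $\str(\gamma^1\cdots\gamma^n)=(2i)^m$. Write $c(dx^{j_1}\cdots dx^{j_r})=\gamma^{j_1}\cdots\gamma^{j_r}$ for $j_1<\dots<j_r$, and $c(\xi)=\sum\xi_j\gamma^j$. From now on $D$ is the Dirac operator
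\[
D=-i\sum\gamma^j\nabla_j\quad\text{on}\quad\Hc=L^2(\E)\otimes S .
\]
It satisfies $D^2=-\sum\nabla_j^2-c(F)$ and $\delta_aD=-ic(a)$. The free Dirac operator on $\A^N\otimes S$ is diagonal in the Fourier basis, and it commutes with $p$ up to a bounded operator. Hence $D$ is selfadjoint on the first Sobolev space and has resolvent in a Schatten class.

\section{Trace asymptotics and small denominators}
In this section we expand the traces of functions of $kDk$. The method is the usual computation in the Fourier basis followed by Poisson summation, as in \cite{GIV}. We give the details because our leading symbols are not scalar.

A \emph{weight} is an even, positive, invertible element $k\in\B\otimes\End S$. We always write $w=k^{-2}$ and $D_k=kDk$. For $0<\hbar\le1$ and $z\notin\R$ put
\[
\rho_w(z)=(zw-\hbar D)^{-1}=k(z-\hbar D_k)^{-1}k .
\]
Let $C$ be the positively oriented boundary of the strip $|\Im z|\le1$. We study operators of the form
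\begin{equation}\label{K}
K=\frac1{2\pi i}\int_Ce^{-z^2}z^\nu\,b_0\,\rho_{w_1}(\pm z)\,b_1\cdots\rho_{w_\mu}(\pm z)\,b_\mu\,dz,
\end{equation}
where $\nu\geq0$, $\mu\ge1$ and $b_j\in\B\otimes\End S$. Replace $\hbar D$ by $c(\xi)+\hbar D$ and expand in $\hbar$. That is, replace each $\rho_w$ by
\[
\sum_{j\geq0}\hbar^jr_w(Dr_w)^j,\qquad r_w=(zw-c(\xi))^{-1}.
\]
This gives a formal series $\sum\hbar^jK_j(\xi)$. Each $K_j(\xi)$ is a formal differential operator, that is, a polynomial in the $\nabla_l$ with coefficients in $\B\otimes\End S$. It depends on the connection as a polynomial of degree at most $j$.

For $\ell\in\Lambda$, let $\beta_\ell$ be the automorphism that multiplies $U^q\in\A^{op}$ by $e^{i\ell\cdot\Theta q}$ and fixes $\End\E$. Both $\beta_\ell$ and $\EE$ act on formal differential operators through their coefficients. Let $e$ run over the tensor products of a column of $p$ with a vector from an orthonormal basis of $S$, and put
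\[
\langle Q\rangle=\sum_e\langle e,Qe\rangle .
\]
For $b\in\B\otimes\End S$ we have $\langle\EE b\rangle=(\varphi\otimes\tr)(b)$.

\begin{proposition}\label{prop:trace}
The coefficients of $K_j$ are Schwartz functions of $\xi$. The operator $K$ is trace class, and for every $J$
\begin{equation}\label{lattice}
\Tr K=\sum_{j<J}\hbar^j\sum_{\ell\in\Lambda}\langle\beta_\ell K_j(\hbar\ell)\rangle+O(\hbar^{J-n}).
\end{equation}
Put $c_j=V(2\pi)^{-n}\int_{\R^n}\langle\EE K_j(\xi)\rangle\,d\xi$.
\begin{itemize}
\item[(i)] For every $\Theta$, $\hbar^n\Tr K\to c_0$ as $\hbar\to0$.
\item[(ii)] If $\Theta$ is Diophantine, or if $\langle\beta_\ell K_j(\xi)\rangle$ is independent of $\ell$ for all $j$ and $\xi$, then $\Tr K\sim\sum_jc_j\hbar^{j-n}$.
\end{itemize}
All these statements hold locally uniformly in the connection, together with all derivatives.
\end{proposition}

\begin{proof}
The spectrum of $kc(\xi)k$ is real and avoids $(-\epsilon|\xi|,\epsilon|\xi|)$ for some $\epsilon>0$. So for $z\in C$ we have $\|r_w\|\le{\rm const}\,(1+|z|)(1+|\xi|)^{-1}$. A derivation $\partial$ of $\B$ gives $\partial r_w=-r_wz(\partial w)r_w$. Hence every seminorm of $r_w$ satisfies the same bound, with a higher power of $1+|z|$.

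For large $\xi$ we can deform $C$, in the formula for $K_j$, to the boundary of the two half strips $|\Im z|\le1$, $|\Re z|\geq\epsilon|\xi|/2$. The factor $e^{-z^2}$ then gives rapid decay. The same argument applies to the derivatives in $\xi$.

Let $R_\ell$ be right multiplication by $U^\ell$. Then $R_\ell^*DR_\ell=D+c(\ell)$ and $R_\ell^*bR_\ell=\beta_\ell(b)$. With $r=\beta_\ell r_w(z,\hbar\ell)$, the resolvent identity gives
\[
R_\ell^*\rho_wR_\ell=\sum_{j<J}\hbar^jr(Dr)^j+\hbar^J(R_\ell^*\rho_wR_\ell)(Dr)^J
\]
on smooth vectors. Apply this to the factors of $R_\ell^*KR_\ell e$ one at a time, from right to left, stopping at total order $J$. Each remainder consists of uniformly bounded operators applied to a smooth vector, which contains $\hbar^J$ and at least $J$ factors $r$. The $\beta_\ell$ are equicontinuous, so
\[
\Big\|R_\ell^*KR_\ell e-\sum_{j<J}\hbar^j\big(\beta_\ell K_j(\hbar\ell)\big)e\Big\|\le{\rm const}\,\hbar^J(1+\hbar|\ell|)^{-J}.
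\]
The vectors $R_\ell e$ are the images under $p$ of an orthonormal basis. Taking $J>n$, we see that $\sum\|KR_\ell e\|<\infty$. Therefore $K$ is trace class, $\Tr K=\sum_\ell\langle R_\ell^*KR_\ell\rangle$, and \eqref{lattice} holds. Smaller values of $J$ follow, since the $j$th term of \eqref{lattice} is $O(\hbar^{j-n})$. These estimates survive differentiation in the connection, because $\delta\rho_w=\hbar\rho_w\,\delta D\,\rho_w$ is bounded.

Now expand the coefficients of $K_j$ in Fourier series in the factor $\A^{op}$. This gives $\langle\beta_\ell K_j(\xi)\rangle=\sum_qe^{i\ell\cdot\Theta q}g_q(\xi)$, where the Schwartz seminorms of $g_q$ decrease rapidly in $q$. By Poisson summation,
\[
\hbar^n\sum_\ell\langle\beta_\ell K_j(\hbar\ell)\rangle=\frac V{(2\pi)^n}\sum_{q\in\Lambda}\sum_{x\in\Lambda^*}\hat g_q\Big(\frac{x-\Theta q}\hbar\Big).
\]
The terms with $x=\Theta q$ add up to $c_j$. Let $d_q$ be the distance from $\Theta q$ to $\Lambda^*\setminus\{\Theta q\}$. For each $q$, the other terms add up to
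\[
O\big((1+|q|)^{-M}\min(1,\hbar/d_q)^L\big)\qquad\text{for all }M\text{ and }L.
\]
Their total tends to zero by dominated convergence, and it is $O(\hbar^\infty)$ if $\Theta$ is Diophantine. If the bracket does not depend on $\ell$, it equals its mean value $\langle\EE K_j\rangle$, and ordinary Poisson summation suffices.
\end{proof}

\section{Dirac operators with a Weyl factor}
A \emph{Weyl factor} is a positive invertible element $k\in\A^{op}$. For $\Theta=0$, the operator $D_k$ is unitarily equivalent to the Dirac operator of the metric $k^{-4}\sum(dx^j)^2$. In general we regard it as the Dirac operator of the conformally perturbed metric, in the spirit of \cite{CM,LM}. Let $\Lc$ be the determinant line bundle of the family $D_k$ over the space of connections. We write $T$ for the positive part of $D_k$, and put $\Delta=T^*T$ and $t=\hbar^2$.

\begin{proposition}\label{prop:exist}
Let $k$ be a weight. Suppose that $\Theta$ is Diophantine or that $k\in\End\E\otimes\End S$. Then the Quillen metric and the Bismut--Freed connection,
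\[
|\cdot|^2_\lambda\,e^{-\zeta_\lambda'(0)},\qquad \nabla^\lambda+\underset{s=0}{\rm f.p.}\,\Tr\big((1-\Pi)\Delta^{-s-1}T^*\delta T\big),
\]
are well defined, smooth and compatible with each other. Here $\zeta_\lambda(s)=\Tr((1-\Pi)\Delta^{-s})$. The curvature $\Omega$ of this connection is the constant term in the asymptotic expansion of $\Omega_t(D_k)$ as $t\to0$.
\end{proposition}

\begin{proof}
By \eqref{metric} and \eqref{conn},
\begin{equation}\label{dt}
\partial_t\log\|\cdot\|^2_t=t^{-1}\Tr e^{-t\Delta},\qquad\partial_t\nabla^t=-\Tr(e^{-t\Delta}T^*\delta T).
\end{equation}
Up to powers of $\hbar$, these are traces of operators of the form \eqref{K}. By Proposition \ref{prop:trace}(ii), $\log\|\cdot\|_t^2$ and $\nabla^t$ have asymptotic expansions in the powers $t^{j/2}$ and in $\log t-\Gamma'(1)$. The expansions may be differentiated in the connection. The Mellin transform gives the meromorphic continuations in the statement, and identifies the two displayed expressions with the constant terms. Gluing, compatibility and the formula for the curvature all pass to the constant terms.
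\end{proof}

The hypothesis on $\Theta$ cannot be weakened, even for the free module of rank one.

\begin{theorem}\label{thm:sharp}
If $\Theta$ is not Diophantine, there are a Weyl factor and a Hermitian connection on $\E=\A$ such that the zeta function of $\Delta$ has no meromorphic continuation across the point $s_0=(n-1)/2$.
\end{theorem}

\begin{proof}
Choose $q_j\in\Lambda$ with $|q_j|\to\infty$ and $0<\|\Theta q_j\|<(1+|q_j|)^{-j^2}$. Consider the positive invertible elements $b$ such that $|b_{q_j}|>(1+|q_j|)^{-j}$ for infinitely many $j$. They form a dense $G_\delta$ among all positive invertible elements, because $(1+|q_j|)^{-j}U^{\pm q_j}\to0$ in $\A$. The maps $k\mapsto k^{-4s}$, $s>0$, are homeomorphisms. By Baire's theorem we can therefore fix $k$ such that, for every rational $s>0$,
\begin{equation}\label{large}
|(k^{-4s})_{q_j}|>(1+|q_j|)^{-j}\quad\text{for infinitely many }j .
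\end{equation}

Let $\nabla_j=\partial_j+iB_j$, with $B_j=B_j^*\in\A$ acting from the left. Denote the corresponding Laplacian and zeta function by $\Delta_B$ and $\zeta_B$. For $B=0$, the brackets $\langle\beta_\ell K_j\rangle$ of the heat operator do not depend on $\ell$, since $\varphi_0\circ\beta_\ell=\varphi_0$. So $\zeta_0$ is meromorphic on $\C$.

In general, $B$ commutes with $k$. Hence the part of $K_1$ that depends on $B$ is $-2(\xi\cdot B)k^4e^{-|\xi|^2k^4}$, and \eqref{lattice} gives
\[
\Tr e^{-t\Delta_B}-\Tr e^{-t\Delta_0}=-2^mt\sum_\ell\varphi_0\Big((\ell\cdot B)\,\beta_\ell\big(k^4e^{-t|\ell|^2k^4}\big)\Big)+O(t^{1-m}).
\]
It follows that $\zeta_B(s)-\zeta_0(s)+2^msZ_B(s)$ is holomorphic for $\Re s>m-1$, where
\[
Z_B(s)=\sum_{\ell\ne0}|\ell|^{-2s-2}\varphi_0\big((\ell\cdot B)\,\beta_\ell(k^{-4s})\big).
\]
This series is holomorphic for $\Re s>s_0$. It is linear and continuous in $B\in\A^n$.

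Suppose that every $\zeta_B$ continues meromorphically across $s_0$. By linearity, so does $Z_B$ for every $B\in\A^n$. For $J\geq2$, let $X_J$ be the set of those $B$ for which $(s-s_0)^JZ_B(s)$ extends holomorphically to $|s-s_0|<1/J$ and is bounded there by $J$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $\A^n$. So one of them is a neighborhood of zero. Consequently there is a rational $s\in(m-1,s_0)$ such that $B\mapsto Z_B(s)$ is a continuous linear functional.

Take $B=U^{-q}\epsilon$, where $\epsilon$ is a unit vector of $\R^n$ and $\Theta q\notin\Lambda^*$. Then $Z_B(s)=(k^{-4s})_q\,\epsilon\cdot Y(s,\Theta q)$. Here $Y(s,y)$ is the continuation of $\sum_{\ell\neq0}\ell\,|\ell|^{-2s-2}e^{i\ell\cdot y}$, which is $\Lambda^*$-periodic in $y$. Poisson summation gives
\begin{align*}
\Gamma(s+1)Y(s,y)&=\int_0^\infty t^s\sum_\ell\ell\,e^{-t|\ell|^2+i\ell\cdot y}\,dt\\
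&=\frac{iV\,\Gamma(m-s)}{2(4\pi)^m}\,y\,\Big(\frac{|y|}2\Big)^{2s-2m}+O(1)\qquad(y\to0).
\end{align*}
So $|Y(s,\Theta q_j)|\geq{\rm const}\,(1+|q_j|)^{2(s_0-s)j^2}$ for large $j$. On the other hand, continuity implies that $|(k^{-4s})_{q_j}|\,|Y(s,\Theta q_j)|$ is bounded by a fixed power of $1+|q_j|$. This contradicts \eqref{large}.
\end{proof}

\section{The curvature of the determinant line bundle for $\A_\Theta$}
We first compute the curvature for the flat metric, and then the change caused by a weight. For tangent vectors $a,b$ to the space of connections, put
\[
\Ch(a,b)=\sum_{j\geq1}\frac1{j!}\Big(\frac i{2\pi}\Big)^j\sum_{\mu+\nu=j-1}F^\mu aF^\nu b .
\]
Up to normalization, its trace is the part of degree two, along the space of connections, of the Chern character of the universal connection.

\subsection{The flat metric}
By Cauchy's formula, \eqref{Omegat} can be written as $\Omega_t(D_k)(a,b)=\hbar^2\Str K$, where
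\begin{equation}\label{contour}
K=-\frac1{2\pi i}\int_Cze^{-z^2}(z^2-\hbar^2D_k^2)^{-1}kc(a)k\,(z^2-\hbar^2D_k^2)^{-1}kc(b)k\,dz .
\end{equation}
This operator has the form \eqref{K}, up to a sign. The next lemma follows by counting Clifford degrees, as in the classical local index theorem \cite{BGV}.

\begin{lemma}\label{lem:flat}
For every $\Theta$, $\ \lim_{t\to0}\Omega_t(D)(a,b)=\int\Ch(a,b)$.
\end{lemma}

\begin{proof}
For $k=1$ all coefficients lie in $\End\E\otimes\End S$, so Proposition \ref{prop:trace}(ii) applies to $\chi K$. We have
\[
(c(\xi)+\hbar D)^2=|\xi|^2-2i\hbar\sum\xi_j\nabla_j-\hbar^2\sum\nabla_j^2-\hbar^2c(F).
\]
Only the last term contains Clifford variables. A term with nonzero supertrace needs at least $m-1$ factors $c(F)$. So $\str K_j=0$ for $j<n-2$, and
\[
\str K_{n-2}=\frac{(-1)^m}{2\pi i}\int_C\frac{ze^{-z^2}dz}{(z^2-|\xi|^2)^{m+1}}\sum_{\mu+\nu=m-1}\str\big(c(F)^\mu c(a)c(F)^\nu c(b)\big).
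\]
The scalar factor in front of the sum is $e^{-|\xi|^2}/m!$. The supertrace is $(2i)^m$ times the top coefficient of $F^\mu aF^\nu b$. Since $(2\pi)^{-n}\int e^{-|\xi|^2}d\xi=(4\pi)^{-m}$, the lemma follows.
\end{proof}

\subsection{Variation of the curvature with the weight}
In this subsection $k\in\B$ is a weight that acts trivially on $S$. It need not commute with $F$. Put
\[
h(v)=(v+w^2-i\,dw)^{-1}\,iw\,(v+w^2+i\,dw)^{-1},\qquad v\geq0 .
\]
We write $h(v+F)$ for the form obtained by replacing $v$ with $v+F$. All such inverses are finite Neumann series, and a subscript $[j]$ denotes the component of degree $j$.

Let $\Sigma_l$ be the set of sequences $\sigma\in\{+,-\}^{2l}$ for which $\sigma_j=\sigma_{j+1}$ holds for at most one $j$. For $z\notin\R$ and $s\geq0$, put $G_\pm=(zw\mp s)^{-1}$ and
\[
W_l^w=\frac12\sum_{\sigma\in\Sigma_l}G_{\sigma_1}\nabla G_{\sigma_2}\nabla\cdots\nabla G_{\sigma_{2l}} .
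\]
This is a formal differential operator with values in forms of degree $2l-1$. The main step of the computation is that a suitable integral of it has order zero.

\begin{lemma}\label{lem:W}
For $l\geq1$ and all $z\notin\R$,
\[
\int_0^\infty s^{2l-1}(W_l^w-W_l^1)\,ds=-\int_0^\infty v^l\,h(v+F)_{[2l-1]}\,dv .
\]
\end{lemma}

\begin{proof}
Consider the matrix
\[
M=\begin{pmatrix}zw-\nabla&-s\\-s&zw+\nabla\end{pmatrix}^{-1}.
\]
In the basis $(1,\pm1)/\sqrt2$, the component of degree zero of $M$ is $\diag(G_+,G_-)$. The operator $\diag(\nabla,-\nabla)$ interchanges the two basis vectors, while the scalar $\nabla$ preserves them. The Neumann series therefore shows that $W^w_l$ is the component of degree $2l-1$ of $(M+M\nabla M)_{11}$.

Put $Z_\pm=(z^2w^2-s^2-F\mp z\,dw)^{-1}$. Since $(zw\mp\nabla)(zw\pm\nabla)=z^2w^2-F\mp z\,dw$, we find
\[
M_{21}=sZ_+,\qquad M_{12}=sZ_-,\qquad X:=M_{11}=(zw+\nabla)Z_+=Z_-(zw+\nabla).
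\]
In particular $\nabla X=zwX-1-s^2Z_+$. Also, $-z\partial_zM=MzwM$. Hence
\begin{align*}
(M+M\nabla M)_{11}&=X+X\nabla X+s^2Z_-\nabla Z_+\\
&=XzwX-s^2Z_-zwZ_+\\
&=-z\partial_zX-2s^2Z_-zwZ_+ .
\end{align*}

The coefficients of $X_{[2l-1]}$ are homogeneous of degree $-2l$ in $(z,s)$, and at $z=0$ they do not depend on $w$. So $\int_0^\infty s^{2l-1}(X^w-X^1)_{[2l-1]}\,ds$ converges. It is holomorphic in $z\notin\R$ and invariant under dilations of $z$, so it is annihilated by $z\partial_z$.

The form $Z_-zwZ_+$ has no odd part when $w=1$. In general, its component of degree $2l-1$ contains at least $l+2$ resolvents. Thus $\int_0^\infty s^{2l+1}(Z_-zwZ_+)_{[2l-1]}\,ds$ converges, and by homogeneity it is locally constant in $z$. It is even in $z$, because each of its terms contains an odd number of factors $dw$. We may therefore take $z=i$. The substitution $v=s^2$ finishes the proof.
\end{proof}

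\begin{proposition}\label{prop:weight}
Suppose that $\Theta$ is Diophantine or that $k\in\End\E$. Then the curvature of the Bismut--Freed connection of the family $D_k$ is
\[
\Omega(a,b)=\int\Ch(a,b)+\delta\eta(a,b),\qquad
\eta(a)=\frac{1}{2\,m!\,(2\pi i)^m}\int a\int_0^\infty v^m\,h(v+F)_{[n-1]}\,dv .
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:abstract}(iii) and \ref{lem:flat} and Proposition \ref{prop:exist}, it suffices to show that $\eta_t\to\eta$ with all derivatives. From
\[
\frac{e^{-x^2}-1}x=\frac1{2\pi i}\int_C\frac{e^{-z^2}}{z}\,\frac{dz}{z-x}
\]
we obtain
\[
\eta_t(a)=\frac{i\hbar}2\Str\Big(\frac1{2\pi i}\int_C\frac{e^{-z^2}}z\,c(a)(\rho_w-\rho_1)\,dz\Big).
\]
The operator inside the supertrace has the form \eqref{K}, because $\rho_w-\rho_1=z\rho_w(1-w)\rho_1$. So Proposition \ref{prop:trace}(ii) applies. The coefficient of $\hbar^{j+1-n}$ in $\eta_t(a)$ comes from $\str\big(c(a)r_w(Dr_w)^j\big)$, minus the same expression for $w=1$.

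Write $\xi=s\omega$ with $|\omega|=1$. Then $r_w=G_+\pi_++G_-\pi_-$, where $\pi_\pm=(1\pm c(\omega))/2$. We need the averages over $\omega\in S^{n-1}$ of
\begin{equation}\label{tensor}
\str\big(\gamma^{\mu_1}\pi_{\sigma_1}\gamma^{\mu_2}\pi_{\sigma_2}\cdots\gamma^{\mu_{j+1}}\pi_{\sigma_{j+1}}\big).
\end{equation}
For fixed $\sigma$, these averages form a tensor on which $O(n)$ acts by the determinant. Using reflections in the coordinate hyperplanes, we see that it vanishes for $j+1<n$. So $\eta_t$ converges. For $j+1=n$ the tensor is $\kappa_\sigma\,{\rm sgn}(\mu)$, for some constant $\kappa_\sigma$.

To find $\kappa_\sigma$, contract \eqref{tensor} with ${\rm sgn}(\mu)/n!$. The result is invariant under rotations, so we may take $c(\omega)=\gamma^1$. For a permutation $\mu$, the product in \eqref{tensor} then vanishes unless the following holds for each $i\geq2$: we have $\sigma_{i}=\sigma_{i-1}$ if $\mu_i=1$, and $\sigma_i=-\sigma_{i-1}$ otherwise. When this holds, \eqref{tensor} equals $\frac12(2i)^m{\rm sgn}(\mu)$. Each $\sigma\in\Sigma_m$ determines the position of the index $1$, and so is compatible with $(n-1)!$ permutations. Therefore $\kappa_\sigma=(2i)^m/2n$ for $\sigma\in\Sigma_m$, and $\kappa_\sigma=0$ otherwise.

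It follows that the spherical average of $\str\big(c(a)r_w(Dr_w)^{n-1}\big)$ is the top coefficient of
\[
(2i)^m(-i)^{n-1}n^{-1}\,a\,W_m^w .
\]
After subtraction of the term with $w=1$, the integral over $(z,s)$ converges absolutely. By Lemma \ref{lem:W}, the integral over $s$ is an operator of order zero that does not depend on $z$. Finally, $\frac1{2\pi i}\int_Ce^{-z^2}dz/z=1$, ${\rm vol}(S^{n-1})=n\pi^m/m!$, and
\[
-\frac i2\cdot\frac{(2i)^m(-i)^{n-1}}{(2\pi)^n}\cdot\frac{\pi^m}{m!}=\frac1{2\,m!\,(2\pi i)^m}.
\]
This proves that $\eta_t\to\eta$.
\end{proof}

\subsection{The modular $\hat A$-form}
Now let $k$ be a Weyl factor, and let $w=k^{-2}$. Consider the one-forms
\[
x_s=d(w+is)^{-1},\qquad y_s=d(w-is)^{-1}.
\]
Taking products in $\A^{op}$, we define a form with central coefficients by
\begin{equation}\label{Ahat}
\hat A(k)=1+\sum_{l\geq2}\frac1{2\,l!}\Big(\frac i{2\pi}\Big)^l\sum_{j=1}^{l-1}\int_0^\infty s^{2l-1}\,\EE\big((x_sy_s)^j(y_sx_s)^{l-j}\big)\,ds .
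\end{equation}

\begin{lemma}\label{lem:Phi}
Put
\[
\Phi_l=-\frac1{2\,l!\,(2\pi i)^l}\int_0^\infty v^l\,\EE h(v)_{[2l-1]}\,dv .
\]
Then $\hat A(k)=1+\sum_{l\geq1}d\Phi_l$, and
\[
\eta(a)=\sum_{l=1}^m\frac1{(m-l)!}\Big(\frac i{2\pi}\Big)^{m-l}\int\Phi_l\,a\,F^{m-l}.
\]
\end{lemma}

\begin{proof}
The form $F$ commutes with $w$ and $dw$, so $h(v+F)=\sum_jF^jh^{(j)}(v)/j!$. The term with $j=m-l$ contributes to degree $n-1$ through $h_{[2l-1]}$, which is $O(v^{-2l-1})$. Integrating by parts $j$ times, we get
\[
\frac1{m!}\int_0^\infty v^mh(v+F)_{[n-1]}\,dv=\sum_{l=1}^m\frac{(-F)^{m-l}}{(m-l)!\;l!}\int_0^\infty v^lh(v)_{[2l-1]}\,dv .
\]
The formula for $\eta$ follows on moving the odd form $\Phi_l$ to the left of $a$.

Next use Lemma \ref{lem:W} with $z=i$ for the trivial connection on $\A$, and apply both sides to the element $1$. Since $d^2=0$, this gives
\[
\Phi_l=\frac1{4\,l!\,(2\pi i)^l}\int_0^\infty s^{2l-1}\sum_{\sigma\in\Sigma_l}\EE\big(G_{\sigma_1}dG_{\sigma_2}\cdots dG_{\sigma_{2l}}\big)\,ds .
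\]
Here $dG_+=-ix_s$ and $dG_-=-iy_s$. So the integrand of $d\Phi_l$ involves $(-1)^l$ times the sum of all words of length $2l$ in $x_s,y_s$ with at most one repetition of adjacent letters.

We evaluate this sum under the graded trace $\EE$. The two alternating words cancel each other. A word with a repetition after an odd number of letters is a product $PP'$ of two alternating words of odd length that begin with the same letter. These cancel as well, since $\EE(PP')=-\EE(P'P)$. The remaining words are $(x_sy_s)^j(y_sx_s)^{l-j}$ and $(y_sx_s)^j(x_sy_s)^{l-j}$, for $1\le j\le l-1$. The two kinds have the same total trace, and we obtain \eqref{Ahat}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\E$ be a Hermitian finitely generated projective module over a noncommutative torus $\A_\Theta$ of even dimension $n$, and let $k$ be a Weyl factor. Assume that $\Theta$ is Diophantine or that $k$ is a scalar. On the whole space of Hermitian connections on $\E$, the curvature of the Bismut--Freed connection of the family $kDk$ is
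\begin{equation}\label{mainformula}
\Omega(a,b)=\int\hat A(k)\wedge\Ch(a,b).
\end{equation}
If $\A_\Theta$ has trivial center, or if $k$ is central, or if $n\le4$, then $\Omega(a,b)=\int\Ch(a,b)$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a form of degree $n-1-2j$ with central coefficients. Consider the one-form $a\mapsto\int\Phi\,aF^j$ on the space of connections. We have $\delta_aF=da$ and $dF=0$. So its exterior derivative, evaluated on $(a,b)$, is
\begin{align*}
\sum_{\mu+\nu=j-1}\int\Phi\,\big(bF^\mu\,da\,F^\nu-aF^\mu\,db\,F^\nu\big)
&=\sum_{\mu+\nu=j-1}\int\Phi\,d(F^\mu aF^\nu b)\\
&=\sum_{\mu+\nu=j-1}\int d\Phi\,F^\mu aF^\nu b .
\end{align*}
By Lemma \ref{lem:Phi}, it follows that $\delta\eta(a,b)=\int(\hat A(k)-1)\Ch(a,b)$. Proposition \ref{prop:weight} now gives \eqref{mainformula}.

If the center is trivial, the $\Phi_l$ have constant coefficients, so $\hat A(k)=1$. If $k$ is central, then $x_s$ and $y_s$ are central multiples of $dw$ and $dw\wedge dw=0$, so again $\hat A(k)=1$. Finally, $(\hat A(k)-1)\Ch(a,b)$ has no component of degree less than six.
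\end{proof}

\begin{remark}
The factor $\hat A(k)$ cannot be omitted from \eqref{mainformula}, although the classical $\hat A$-form of a conformally flat metric is $1$.
\end{remark}

To see this, let $n=6$ and $\E=\A=\A_{1/3}\hat\otimes\,C^\infty(\mathbb T^4)$, where $\A_{1/3}$ is the two torus with $\theta=1/3$. Then $\A^{op}$ is the algebra of smooth sections of a flat bundle of $3\times3$ matrix algebras, and $\EE$ is the normalized matrix trace. Choose $w$ so that at one point
\[
w=\diag(w_1,w_2,w_3),\qquad dw=\sum_{j=2,3}(\omega_je_{1j}+\bar\omega_je_{j1}),
\]
where $w_2\ne w_3$, $\omega_2=dx^1+i\,dx^2$ and $\omega_3=dx^3+i\,dx^4$. Put $g_j=(w_j+is)^{-1}$. Only the four cyclic rotations of the index sequence $(1,2,1,3)$ contribute to the trace of $x_sy_sy_sx_s$, and they give
\[
\tr(x_sy_sy_sx_s)=4|g_1|^4\big(\Im(g_2\bar g_3)\big)^2\,\omega_2\bar\omega_2\omega_3\bar\omega_3 .
\]
The scalar factor is positive for $s>0$, since $\Im(g_2\bar g_3)=s(w_2-w_3)|g_2g_3|^2$. So $\hat A(k)_{[4]}\ne0$. Hence $\delta\eta(a,b)=\frac i{2\pi}\int\hat A(k)_{[4]}\,ab$ is nonzero for suitable $a$ and $b$ with central coefficients.

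\subsection{Cauchy-Riemann operators on the two torus}
Let $n=2$ and $\Lambda=\Z+\tau\Z\subset\C$, with $\Im\tau>0$, so that $V=4\pi^2/\Im\tau$. The positive part of $D$ is the Cauchy-Riemann operator
\[
\bar\partial_\E+\alpha,\qquad \bar\partial_\E=-ip(\partial_1+i\partial_2),\qquad\alpha=-i(A_1+iA_2),
\]
and $\alpha$ ranges over all of $\End\E$. For $\E=\A$ this is the operator $\delta_1+\tau\delta_2+\alpha$ of \cite{FGK}. We allow any weight $k=\diag(k_0,k_1)$ with $k_0,k_1\in\B$. This gives the holomorphic family
\[
T=k_1(\bar\partial_\E+\alpha)k_0 .
\]
Put $H=\log(k_0k_1^2k_0)$ and $\Td(x)=x/(1-e^{-x})$. The operator $\ad H$ is bounded and selfadjoint on $L^2(\B,\varphi)$.

\begin{theorem}\label{thm:two}
Let $\theta$ be any real number, and let $\alpha$ depend holomorphically on a complex variable $\nu$. Put $B=k_0^{-1}(\partial_\nu\alpha)k_0$. As $t\to0$, the curvature of the metric $\|\cdot\|_t$ converges to
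\begin{equation}\label{two}
\frac\pi{\Im\tau}\,\varphi\big(B^*\,\Td(\ad H)(B)\big)\,d\nu\wedge d\bar\nu .
\end{equation}
If $\theta$ is not a Liouville number, or if $k_0,k_1\in\End\E$, this is the curvature of the Quillen metric. For every $\theta$ there are holomorphic polynomials $P_t(\alpha)$ of degree at most two such that $e^{-\Re P_t}\|\cdot\|^2_t$ converges to a smooth metric with curvature \eqref{two}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:abstract}, the curvature of $\|\cdot\|_t$ evaluated on $(\partial_\nu,\partial_{\bar\nu})$ is
\[
t\int_0^1\Tr\big(\dot T^*e^{-utTT^*}\dot Te^{-(1-u)tT^*T}\big)\,du,
\]
where $\dot T=\kappa B$ and $\kappa=k_1k_0$. By \eqref{contour} and Proposition \ref{prop:trace}(i), its limit is found by replacing $\hbar T$ with $(\xi_1+i\xi_2)\kappa$ and integrating over $\xi$. With $v=|\xi|^2$ and $\kappa^*\kappa=e^H$, this limit is
\[
\frac V{4\pi}\int_0^1\!\int_0^\infty\varphi\big(B^*e^He^{-uve^H}Be^{-(1-u)ve^H}\big)\,dv\,du .
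\]
Left and right multiplication by $e^H$ are commuting positive operators on $L^2(\B,\varphi)$. For their spectral values $\lambda_1,\lambda_2$ we have
\[
\int_0^1\frac{\lambda_1\,du}{u\lambda_1+(1-u)\lambda_2}=\Td(\log\lambda_1-\log\lambda_2).
\]
This proves the convergence to \eqref{two}. The second assertion follows from Proposition \ref{prop:exist} and Lemma \ref{lem:abstract}(ii).

For the last assertion, apply \eqref{lattice} with $J=3$. It shows that $\Tr e^{-t\Delta}$ is a real polynomial of degree at most two in $(\alpha,\alpha^*)$, with coefficients depending on $t$, plus a term that is $O(t^{1/2})$ with all derivatives. Integrating \eqref{dt}, we find that
\[
\log\|\cdot\|_t^2-\log\|\cdot\|_1^2-\Re P_t(\alpha)-q_t(\alpha)
\]
converges smoothly, for some holomorphic polynomials $P_t$ of degree at most two and some Hermitian forms $q_t$. The function $\Re P_t$ is pluriharmonic, and the curvatures converge. Hence $q_t$ converges too.
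\end{proof}

\begin{remark}
If $k_0$ and $k_1$ are Weyl factors, they commute with $\partial_\nu\alpha$. Then \eqref{two} is the K\"ahler form
\[
\frac\pi{\Im\tau}\,\varphi_0\big(\tr((\partial_\nu\alpha)^*\partial_\nu\alpha)\big)\,d\nu\wedge d\bar\nu
\]
for every module and every such metric. If instead $k_1=1$ and $k_0=e^{H/2}$ acts on the same side as $\alpha$, then $\partial_\nu\alpha$ is paired with itself through the operator $\ad H/(e^{\ad H}-1)$. This is the Bernoulli function of the modular operator, which also appears in the scalar curvature \cite{CM,FK}.
\end{remark}

\begin{remark}
The theorem of \cite{FGK} is the case $\E=\A$, $k_0=k_1=1$. The constant there is $1/(4\pi\Im\tau)$, because traces in that paper are computed with the measure $(2\pi)^{-2}d\xi$ for the lattice $\Z^2$. With the Hilbert space trace used here, it becomes $\pi/\Im\tau$.
\end{remark}

\end{document}
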